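\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,a4wide}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
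\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Locally harmonic Maass forms and periods of complex index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"obrich and Schwagenscheidt attached a locally harmonic Maass form to each critical period of even weight at least $4$ for $\SL_2(\Z)$, and split it into Eichler integrals and an explicit local polynomial. We prove an explicit splitting for every cofinite Fuchsian group with cusps, every real weight, every unitary multiplier system, every geodesic between two cusps, and every complex index. The local part is built from Lerch zeta functions, and the holomorphic part is a generating series of periods of weakly holomorphic forms. Unless the jumps cancel, the splitting reduces to Eichler integrals and a local polynomial if and only if the index is critical. We deduce formulas and rationality results for periods of meromorphic modular forms on all these groups.
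\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Locally harmonic Maass forms and their splittings}
A \emph{locally harmonic Maass form} is a function on the upper half-plane $\H$ which is modular, grows at most polynomially at the cusps, and is harmonic away from a locally finite family of geodesics, across which it may jump. Such functions were introduced by Bringmann, Kane, and Kohnen \cite{BKK} and by H\"ovel \cite{Ho}. The examples of \cite{BKK} belong to closed geodesics. Each of them is the sum of two Eichler integrals and a local polynomial, and versions of this splitting in higher level have been used to detect the vanishing of central $L$-values \cite{EGKR,MMRW}.

L\"obrich and Schwagenscheidt \cite{LS} treated the geodesic from $0$ to $\infty$. For integers $k\geq2$ and $0\leq n\leq 2k-2$ they defined $\cH_{1-k,n}$ as the $n$-th period of Petersson's two-variable Poincar\'e series of weight $2k$ for $\SL_2(\Z)$. Their main result \cite[Theorem 1.3]{LS} splits it into Eichler integrals and an explicit local polynomial. The proof checks modularity under the two generators of $\SL_2(\Z)$ by means of a formula of Kohnen and Zagier \cite{KZ}, so it is tied to this group and to this range of $k$ and $n$.

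There has been progress in two directions. Au \cite{Au} considers genus zero groups commensurable with $\SL_2(\Z)$, even weights at least $4$, and real characters. Assuming that there are no cusp forms, he shows that the critical periods of Petersson's kernel are locally Eichler integrals of Eisenstein series, up to polynomials. Bringmann and Kane \cite{BK} allow complex $n$ in weight $2$ and level one, and determine the asymptotic behavior as the pole of the kernel tends to the cusp. See \cite{Si,BKV} for variants in higher level and in weight $1/2$.

In this paper we remove the restrictions on the group, the weight, the multiplier system, the geodesic, and the index simultaneously.

\subsection{Locally harmonic Maass forms and periods of complex index}
We write $z=x+iy$, $\tau=u+iv$, $e(z)=e^{2\pi iz}$, and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Powers are taken with the principal branch. Let $\Gamma\subset\SL_2(\R)$ be a discrete subgroup of finite covolume which contains $-I$ and has cusps, and put $\Gb=\Gamma/\{\pm I\}$. For each cusp $\cc$ choose $\sigma_\cc\in\SL_2(\R)$ such that $\sigma_\cc\infty=\cc$ and the stabilizer $\Gamma_\cc$ is generated by $-I$ and $T_\cc:=\sigma_\cc T\sigma_\cc^{-1}$. After a conjugation we may assume that $\infty$ is a cusp and $\sigma_\infty=I$.

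Let $\kappa\in\R$ and let $\chi$ be a unitary multiplier system of weight $\kappa$. Then
\[
f|_{\kappa,\chi}M:=\overline{\chi(M)}(cz+d)^{-\kappa}f(Mz),\qquad F|M:=\chi(M)(cz+d)^{\kappa-2}F(Mz),
\]
where $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, are actions of $\Gb$. The second has weight $2-\kappa$ and multiplier system $\overline\chi$. The symbol $|_\kappa$ denotes the slash operator without multiplier. We write $M_\kappa(\chi)$ and $S_\kappa(\chi)$ for the spaces of holomorphic modular forms and cusp forms. Meromorphic modular forms are required to be meromorphic at the cusps as well.

Fix cusps $\ca\neq\cb$, which may be equivalent. Let $\gamma$ be the geodesic from $\ca$ to $\cb$, and let $\cS:=\bigcup_{M\in\Gamma}M\gamma$. For $n\in\C$ put
\[
\phi_n(z):=(z-\ca)^n(z-\cb)^{\kappa-2-n},\qquad Z_\cc:=\sum_{j\geq0}\phi_n|T_\cc^j\quad(\cc\in\{\ca,\cb\}),
\]
where a factor belonging to the cusp $\infty$ is omitted. The series $Z_\cc$ is a Lerch zeta function in the coordinate $\sigma_\cc^{-1}z$ (see Section \ref{sec lerch}). It is defined by meromorphic continuation in $n$, and at a pole we take the constant term of the Laurent expansion. The \emph{$n$-th period} of a meromorphic modular form $f$ of weight $\kappa$ and multiplier system $\chi$ is
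\begin{equation}\label{eq period}
r_n(f):=\int_{z_\ca}^{z_\cb}f\phi_n\,dz+\int_{z_\cb}^{T_\cb z_\cb}fZ_\cb\,dz-\int_{z_\ca}^{T_\ca z_\ca}fZ_\ca\,dz.
\end{equation}
Here $z_\cc\in\gamma$ is so close to $\cc$ that $f$ has no pole in the closed horoball at $\cc$ whose boundary passes through $z_\cc$. The last two integrals run along these horocycles. The first runs along $\gamma$, and is a Cauchy principal value if it meets simple poles.

If $f$ vanishes at $\ca$ and $\cb$, then $r_n(f)=\int_\ca^\cb f\phi_n\,dz$. The use of Lerch zeta functions to regularize such integrals comes from \cite{BFI,DR}, and the $Z_\cc$ are one-sided averages in the sense of \cite{BCD}. We let $R_n\in S_\kappa(\chi)$ be the cusp form with $\langle f,R_n\rangle=r_n(f)$ for all $f\in S_\kappa(\chi)$. The non-holomorphic Eichler integral of a cusp form $g=\sum_{m>0} c_g(m)e(m\tau)$ is
\[
g^*(\tau):=-\sum_{m>0}\frac{\overline{c_g(m)}}{(4\pi m)^{\kappa-1}}\Gamma(\kappa-1,4\pi mv)e(-m\tau).
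\]
It satisfies $\xi g^*=g$, where $\xi F:=2iv^{2-\kappa}\overline{\partial F/\partial\overline\tau}$.

Petersson's Poincar\'e series converges absolutely only for $\kappa>2$, so we characterize it in a way that makes sense in every weight. Let $\cN:=\{m\geq0:e(m)=\overline{\chi(T)}\}$, and let $W\subset\cN$ be the finite set of vanishing orders at $\infty$ of the non-zero forms in $M_{2-\kappa}(\overline\chi)$. For $\kappa\geq2$ this set is empty, except that $W=\{0\}$ if $(\kappa,\chi)=(2,1)$. We call a meromorphic modular form of weight $\kappa$ and multiplier system $\chi$ \emph{reduced} if it is orthogonal to $S_\kappa(\chi)$ and vanishes at all cusps inequivalent to $\infty$. Let $(f_\nu)$ be an orthonormal basis of $S_\kappa(\chi)$.

\begin{proposition}\label{prop kernel}
In the following, $*$ stands for unspecified coefficients.
\begin{enumerate}
\item For $m\in\cN\setminus W$ there is a unique reduced form $P_m$ which is holomorphic on $\H$ and equals $e(-mz)+\sum_{\ell\in W}*\,e(-\ell z)+o(1)$ as $y\to\infty$.
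\item For $\tau\in\H$ there is a unique reduced form $z\mapsto H(z,\tau)$ which equals $\sum_{\ell\in W}*\,e(-\ell z)+o(1)$ as $y\to\infty$ and has the same polar parts in $\H$ as the formal sum $\sum_{M\in\Gb}\frac1{2\pi i(z-\tau)}\big|_{\kappa,\chi}M$.
\item The function $\tau\mapsto H(z,\tau)$ is invariant under $|M$ for $M\in\Gamma$. Moreover,
\[
H^+(z,\tau):=H(z,\tau)+\sum_\nu f_\nu(z)f_\nu^*(\tau)
\]
is holomorphic on $\{(z,\tau):z\notin\Gamma\tau\}$. For $v>\max_{M\in\Gamma}\Im(Mz)$ it is given by the locally uniformly convergent series $\sum_{m\in\cN\setminus W}P_m(z)e(m\tau)$.
\end{enumerate}
\end{proposition}

For $\kappa>2$ the $P_m$ are the classical Poincar\'e and Eisenstein series, and
\begin{equation}\label{eq petersson}
H(z,\tau)=\frac1{2\pi i}\sum_{M\in\Gb}\frac1{z-\tau}\left(\frac{\tau-\overline\tau}{z-\overline\tau}\right)^{\kappa-1}\bigg|_{\kappa,\chi}M,
\end{equation}
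with the slash operator acting on $z$. In this range the proposition goes back to Petersson \cite{Pe}. For related kernels of level one and small weight see \cite{AKN,DJ}.

\begin{definition}
For $n\in\C$ and $\tau\in\H$ we set $\cH_n(\tau):=r_n(H(\,\cdot\,,\tau))$.
\end{definition}

For $M\in\Gb$ write $\ca_M:=M^{-1}\ca$ and $\cb_M:=M^{-1}\cb$. Let $D_M$ be the open half-disc under $M^{-1}\gamma$, with $D_M=\emptyset$ if this geodesic is vertical. The following is our main result.

\begin{theorem}\label{thm splitting}
For all $\Gamma,\kappa,\chi,\ca,\cb$ as above and all $n\in\C$, the function $\cH_n$ is a locally harmonic Maass form of weight $2-\kappa$ and multiplier system $\overline\chi$ with exceptional set $\cS$. The series
\[
\cG_n(\tau):=\sum_{m\in\cN\setminus W}r_n(P_m)e(m\tau)
\]
converges on all of $\H$, and
\begin{equation}\label{eq splitting}
\cH_n(\tau)=\cP_n(\tau)+\cG_n(\tau)-R_n^*(\tau).
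\end{equation}
For $\tau\notin\cS$ the local part is
\begin{equation}\label{eq local}
\cP_n(\tau)=\sum_{\substack{M\in\Gb,\ M\infty=\ca\\0<u-\cb_M<1}}Z_\ca|M\ -\sum_{\substack{M\in\Gb,\ M\infty=\cb\\0<u-\ca_M<1}}Z_\cb|M\ +\sum_{\substack{M\in\Gb\\\tau\in D_M}}\sgn(\ca_M-\cb_M)\,\phi_n|M.
\end{equation}
For $\tau\in\cS$ it is the limit of the means of \eqref{eq local} over small circles around $\tau$.
\end{theorem}

Each of the first two sums in \eqref{eq local} has at most one term. The third is finite, and it is empty for large $v$. The proof needs neither generators of $\Gamma$ nor information on the periods of $R_n$. Since the paths in \eqref{eq period} are compact, we can integrate the expansion of $H^+$ termwise when $\tau$ lies above all their translates. The local part consists of the residues that appear when $\tau$ is moved down.

\begin{example}\label{ex level one}
Let $\Gamma=\SL_2(\Z)$, $\kappa\in2\Z$, $\chi=1$, $(\ca,\cb)=(0,\infty)$, and $n\neq-1,\kappa-1$. On the ideal triangle with vertices $0,1,\infty$ the local part is the combination
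\[
\cP_n(\tau)=e^{\pi in}\zeta(n+2-\kappa,\tau)-\zeta(-n,\tau)
\]
of Hurwitz zeta functions. For $\kappa=2$ we have $2\pi iH(z,\tau)=j'(z)/(j(z)-j(\tau))$, and the generalized $L$-function of \cite{BK} at $s=n+1$ differs from a multiple of $\cH_n$ by a constant. Thus \eqref{eq splitting} turns the asymptotic formula of \cite{BK} into an identity on $\H$.
\end{example}

\subsection{The critical periods}
We call $n$ \emph{critical} if both $n$ and $\kappa-2-n$ are non-negative integers. Then $\kappa\geq2$ is an integer and $\chi$ is a character, so $r_n$ is also defined on $S_\kappa(\overline\chi)$. Let $\widetilde R_n\in S_\kappa(\overline\chi)$ be the cusp form which represents it.

If $\chi(T_\cc)=1$, let $E_\cc\in M_\kappa(\overline\chi)$ be the Eisenstein series at $\cc$. It is orthogonal to cusp forms, it vanishes at the cusps inequivalent to $\cc$, and $E_\cc|_\kappa\sigma_\cc$ has constant term $1$. If $\chi(T_\cc)\neq1$, put $E_\cc=0$. Let $\lambda_\cc\in\R$ be the coefficient of $z^{\kappa-2}$ in the polynomial $\phi_n|_{2-\kappa}\sigma_\cc$, and set
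\[
\Theta_n:=\lambda_\cb E_\cb-\lambda_\ca E_\ca.
\]
Note that $\lambda_\ca=0$ unless $n=0$, and $\lambda_\cb=0$ unless $n=\kappa-2$. For $(\kappa,\chi)=(2,1)$ only differences of the $E_\cc$ exist, which suffices since then $\lambda_\ca=\lambda_\cb=1$. The holomorphic Eichler integral of $h\in M_\kappa(\overline\chi)$ is $\cE_h(\tau):=\sum_{m>0}c_h(m)m^{1-\kappa}e(m\tau)$.

\begin{theorem}\label{thm critical}
If $n$ is critical, then $\cP_n$ is a polynomial on each component of $\H\setminus\cS$, and
\[
\cH_n=\cP_n+C_n+\frac{(\kappa-2)!}{(4\pi)^{\kappa-1}}\cE_{\widetilde R_n}-R_n^*+\frac{(\kappa-2)!}{(2\pi i)^{\kappa-1}}\cE_{\Theta_n}.
\]
Here $C_n$ is the period $r_n(P_0)$ of the Eisenstein series $P_0$ if $0\in\cN\setminus W$, and $C_n=0$ otherwise.
\end{theorem}

\begin{remark}
(1) In the setting of Example \ref{ex level one} with $\kappa=2k\geq4$ we have $\cH_n=i^{n+1}\cH_{1-k,n}$, and we recover \cite[Theorem 1.3]{LS}. In the arXiv version of that theorem the finite sum is printed with the opposite sign; our sign agrees with \cite[Lemma 4.1]{LS}. For instance, for $\kappa=4$ we get $\cH_1=\tau^2-\tau+1$ on the triangle $(0,1,\infty)$ and $\cH_1=3\tau^2-3\tau+1$ on the triangle $(0,\frac12,1)$, as modularity requires.

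(2) Let $\kappa$ be even, $\chi=1$, and $\Theta_n=0$. The two Eichler integrals in Theorem \ref{thm critical} add up to $(2i)^{2-\kappa}$ times the imaginary part of the polynomial $\int_\tau^{i\infty}R_n(z)(z-X)^{\kappa-2}dz$, taken coefficientwise and evaluated at $X=\tau$. Hence the modularity of $\cH_n$ gives the identity of polynomials
\[
\Im\int_{M^{-1}\infty}^{i\infty}R_n(z)(z-X)^{\kappa-2}dz=(2i)^{\kappa-2}\,(\cP_n+C_n)\big|(M-I)\qquad(M\in\Gamma).
\]
Formulas of this type were found in \cite{KZ} for $\SL_2(\Z)$ and in \cite{FY} for $\Gamma_0(N)$. They are the input in \cite{LS}, whereas here they are a consequence, for every $\Gamma$.
\end{remark}

The range of Theorem \ref{thm critical} cannot be enlarged. We have to exclude the case that the jumps of $\cH_n$ cancel. This can only happen if $2n=\kappa-2$ and some element of $\Gamma$ interchanges $\ca$ and $\cb$.

\begin{theorem}\label{thm converse}
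Suppose that $\cH_n$ is not continuous on $\H$. Then the following are equivalent.
\begin{enumerate}
\item The index $n$ is critical.
\item $\cH_n$ is the sum of a continuous function on $\H$ and a function which is a polynomial on each component of $\H\setminus\cS$.
\item $\kappa\geq2$ is an integer, and $\cG_n-\cE_h$ is constant for some $h\in M_\kappa(\overline\chi)$.
\end{enumerate}
\end{theorem}

\subsection{Periods of meromorphic modular forms}
We write $\partial$ for the holomorphic Wirtinger derivative. If $f$ is meromorphic and $F$ is real-analytic at $p$, we define $\Res_p(fF)$ by replacing $F$ with $\sum_{j\geq0}\partial^jF(p)(z-p)^j/j!$. For even $\kappa=2k\geq4$ put
\[
f_\tau^\chi(z):=\frac1\pi\sum_{M\in\Gb}\left(\frac{2v}{(z-\tau)(z-\overline\tau)}\right)^k\bigg|_{2k,\chi}M,\qquad E_\cc(\tau,k):=\sum_{M\in\Gamma_\cc\backslash\Gamma}\chi(M)\Im(\sigma_\cc^{-1}M\tau)^k,
\]
with $E_\cc(\tau,k):=0$ if $\chi(T_\cc)\neq1$.

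\begin{theorem}\label{thm periods}
Let $f$ be a meromorphic modular form of weight $\kappa$ and multiplier system $\chi$ which vanishes at all cusps and has no poles on the geodesics that occur.
\begin{enumerate}
\item For all $n\in\C$ we have
\[
r_n(f)=\langle f,R_n\rangle+2\pi i\sum_{p}\frac1{|\Gb_p|}\Res_p\big(f\cdot(\cP_n+\cG_n-R_n^*)\big),
\]
where $p$ runs through the poles of $f$ modulo $\Gamma$, and $\Gb_p$ is the stabilizer.
\item Let $K\subset\C$ be a field containing the matrix entries of $\Gamma$ and the values of $\chi$. Let $r=\sum_ja_jr_{n_j}$ with $a_j\in K\cap\R$ be a finite combination of critical periods, possibly along different geodesics. Suppose that $r$ vanishes on $S_\kappa(\chi)$ and on $S_\kappa(\overline\chi)$, and that $\sum_ja_j\Theta_{n_j}=0$. Then $\sum_ja_j\cH_{n_j}$ is locally a polynomial over $K$ of degree at most $\kappa-2$. Moreover, $r(f)$ lies in the field generated over $K$ by the poles of $f$ and the coefficients of the polar parts of $2\pi if$.
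\item If $\kappa=2k\geq4$ is even, $n$ is critical, and $\tau\notin\cS$, then
\[
\frac1{2i}\left(r_n(f_\tau^\chi)-\overline{r_n(f_\tau^{\overline\chi})}\right)=\frac{2^k}{2k-1}\big(\lambda_\cb E_\cb(\tau,k)-\lambda_\ca E_\ca(\tau,k)\big).
\]
\end{enumerate}
\end{theorem}

For real $\chi$ the left-hand side of (3) is $\Im r_n(f_\tau^\chi)$. Thus (3) contains the first two parts of \cite[Theorem 1.5]{LS}. It also shows that the formula of \cite[Theorem 3.1]{Au} holds for Petersson's kernel without the assumptions on the genus, on commensurability with $\SL_2(\Z)$, and on the absence of cusp forms.

\begin{example}
Let $\Gamma\ni-I$ have finite index in $\SL_2(\Z)$, and let $\chi=1$ and $\kappa=2k\geq4$. After rescaling $z$ by the width of $\infty$ we may take $K=\Q$. For a positive definite integral binary quadratic form $P$ of discriminant $d$ let $f_{k,P}=\pi^{-1}|d|^{k-1/2}\sum_QQ(z,1)^{-k}$, where $Q$ runs through the $\Gamma$-class of $P$. If $r$ is as in (2), then $r(f_{k,P})$ is a rational multiple of $\sqrt d\,\Res_{z=\tau_P}(q(z)P(z,1)^{-k})$, where $\tau_P\in\H$ is the root of $P$ and $q\in\Q[z]$ has degree at most $2k-2$. The residues at $\tau_P$ and $\overline{\tau_P}$ are conjugate in $\Q(\sqrt d)$ and have sum zero. Hence $r(f_{k,P})\in\Q$. This extends the third part of \cite[Theorem 1.5]{LS} to all such groups, including non-congruence subgroups.
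\end{example}

Section \ref{sec prelim} collects the tools we need. Each of the later sections proves one or two of the statements above.

\section{Preliminaries}\label{sec prelim}

\subsection{Lerch zeta functions and regularized periods}\label{sec lerch}
For $|\omega|=1$, $z\notin(-\infty,0]$, and $\Re n<-1$ let $\zeta_\omega(-n,z):=\sum_{j\geq0}\omega^j(z+j)^n$. Write $(1-\omega e^t)^{-1}=\sum_{l\geq-1}b_lt^l$ and put $A_N(z):=\sum_{l=-1}^Nb_l\partial^lz^n$, where $\partial^{-1}z^n:=z^{n+1}/(n+1)$. Taylor's formula gives
\[
\rho_N(z):=z^n-A_N(z)+\omega A_N(z+1)=O(|z|^{\Re n-N-1})
\]
as $z\to\infty$ in any right half-plane, and by telescoping
\[
\zeta_\omega(-n,z)=A_N(z)+\sum_{j\geq0}\omega^j\rho_N(z+j).
\]
This continues $\zeta_\omega(-n,z)$ to all $n$, apart from a simple pole at $n=-1$ if $\omega=1$. It also shows that this function, or its constant term at the pole, grows at most polynomially as $y\to\infty$ in vertical strips. For integers $0\leq n<N$ we have $\rho_N=0$. Hence $\zeta_1(-n,z)=-B_{n+1}(z)/(n+1)$ is a multiple of a Bernoulli polynomial, and for $\omega\neq1$ the function $\zeta_\omega(-n,z)$ is a polynomial of degree $n$ over $\Q(\omega)$.

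For $\sigma\in\SL_2(\R)$ the function $\phi_n|_{2-\kappa}\sigma$ is a multiple of the function $\phi_n$ for the pair $(\sigma^{-1}\ca,\sigma^{-1}\cb)$. The factor is non-zero and entire in $n$. In particular $\phi_n|_{2-\kappa}\sigma_\cb=A\,(z-x_0)^n$ with $x_0=\sigma_\cb^{-1}\ca$, and therefore
\begin{equation}\label{eq Z}
Z_\cb|_{2-\kappa}\sigma_\cb=A\,\zeta_\omega(-n,z-x_0).
\end{equation}
Here $|\omega|=1$, and $\omega=\chi(T_\cb)$ if $\kappa\in\Z$. The same holds at $\ca$ with $\kappa-2-n$ in place of $n$. So $Z_\cc$ is holomorphic on $\H$, and for all $n\in\C$ we have
\begin{equation}\label{eq difference}
Z_\cc-Z_\cc|T_\cc=\phi_n.
\end{equation}

By \eqref{eq difference} and the modularity of $f$, the derivatives of \eqref{eq period} with respect to $z_\ca$ and $z_\cb$ vanish. Hence $r_n(f)$ is well defined. If $f$ vanishes at both cusps, then the horocyclic integrals tend to $0$ as $z_\cc\to\cc$, and $r_n(f)=\int_\ca^\cb f\phi_n\,dz$.

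\subsection{The exceptional set}\label{sec geometry}
The horoballs $B_\cc(Y):=\sigma_\cc\{z:y\geq Y\}$ satisfy $MB_\cc(Y)=B_{M\cc}(Y)$ for $M\in\Gamma$. By Shimizu's lemma, a non-zero lower left entry of an element of $\Gamma$ has absolute value at least $1$. Applied to $T_\cc$, this shows that $B_\cc(Y)\subset\{z:y\leq1/Y\}$ for $\cc\neq\infty$. Hence a compact set misses all $B_\cc(Y)$ once $Y$ is large, and its $\Gamma$-translates have bounded height.

The geodesic $\gamma$ consists of a compact arc and two tails in $B_\ca(Y)$ and $B_\cb(Y)$. It follows that a compact set meets $M^{-1}\gamma$ for only finitely many $M$, and that the semicircles in $\cS$ have bounded radius.

\subsection{Polar harmonic Maass forms}
For a meromorphic form $f$ and a cusp form $g$ we define $\langle f,g\rangle$ as the limit of $\int f\overline gy^{\kappa-2}dx\,dy$ over $\Gamma\backslash\H$, with shrinking horoballs around the cusps and shrinking hyperbolic discs around the poles removed. The limit exists, because the singular terms of $f$ disappear upon integration over horocycles and hyperbolic circles.

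We put $f_\cc:=f|_\kappa\sigma_\cc$. By a \emph{polar harmonic Maass form} we mean a function $F$ with $F|M=F$ for $M\in\Gamma$, such that $g=\xi F$ lies in $S_\kappa(\chi)$ and $F_\cc^+:=F|_{2-\kappa}\sigma_\cc-(g_\cc)^*$ is meromorphic on $\H$ and at $\infty$ for every cusp $\cc$. At a pole of $F$ we compute residues using $F_\infty^+$. The next two lemmas are versions of results of Bruinier and Funke \cite[Section 3]{BF}. We include proofs since we need them for all real weights.

\begin{lemma}\label{lem pairing}
Let $f$ be a meromorphic form of weight $\kappa$ and multiplier system $\chi$, and let $F$ be a polar harmonic Maass form which has no pole in $\H$ in common with $f$. Then
\begin{equation}\label{eq pairing}
\langle f,\xi F\rangle=\sum_{\cc}\CT(f_\cc F_\cc^+)+2\pi i\sum_{p}\frac{\Res_p(fF)}{|\Gb_p|}.
\end{equation}
The sums run over the cusps and the poles modulo $\Gamma$, and $\CT$ is the constant Fourier coefficient.
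\end{lemma}

\begin{proof}
The form $fF\,dz$ is $\Gamma$-invariant, and its differential is $-f\,\overline{\xi F}\,y^{\kappa-2}dx\wedge dy$. We apply Stokes' theorem to the truncated surface. The horocycle at $\cc$ contributes $-\CT(f_\cc F_\cc^+)+o(1)$, since $(g_\cc)^*$ pairs only with decaying terms of $f_\cc$. Near a pole $p$ we expand in $X=(z-p)/(z-\overline p)$ and $\overline X$. The integral of $X^a\overline X^bdX$ over $|X|=\varepsilon$ is $2\pi i\varepsilon^{2b}$ if $a=b-1$, and $0$ otherwise. Only $b=0$ survives in the limit, so the circle around $p$ contributes $-2\pi i\Res_p(fF)/|\Gb_p|$.
\end{proof}

A \emph{system of principal parts} is a $\Gamma$-invariant choice of polar parts along finitely many orbits in $\H$, together with finitely many Fourier terms at each cusp. In weight $\kappa$ we prescribe the terms of exponent $\leq0$. In weight $2-\kappa$ we prescribe the terms of $F_\cc^+$ of exponent $<0$.

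\begin{lemma}\label{lem existence}
\begin{enumerate}
\item A system of principal parts of weight $\kappa$ belongs to a meromorphic form if and only if the right-hand side of \eqref{eq pairing} vanishes for all $F\in M_{2-\kappa}(\overline\chi)$. In this case exactly one such form is orthogonal to $S_\kappa(\chi)$.
\item Every system of principal parts of weight $2-\kappa$ belongs to a polar harmonic Maass form.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the line bundle on the compactification of $\Gamma\backslash\H$ whose local sections are the invariant holomorphic functions of weight $2-\kappa$ that are bounded at the cusps. Via $(f,F)\mapsto fF\,dz$, the bundle $\Omega^1\otimes\mathcal L^{-1}$ is the sheaf of weight $\kappa$ forms vanishing at the cusps. Indeed, the vanishing orders of the two local generators add up to $1$ at a cusp, and to $|\Gb_p|-1$ at a point $p\in\H$.

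The criterion in (1) is now Serre duality for the Mittag-Leffler problem. The solution is unique up to a cusp form, which is fixed by orthogonality.

For (2), note that for cusp forms $f$ the right-hand side of \eqref{eq pairing} depends only on the principal parts of $F$. Choose $g\in S_\kappa(\chi)$ such that it equals $\langle f,g\rangle$ for all $f\in S_\kappa(\chi)$. By a partition of unity there is an invariant function $F_0$, smooth away from the prescribed poles, which near each cusp, elliptic point, and pole satisfies $\xi F_0=g$ and has the prescribed principal part. Then
\[
\eta:=\left(\frac{\partial F_0}{\partial\overline z}-\frac i2\overline gy^{\kappa-2}\right)d\overline z
\]
is a smooth $\mathcal L$-valued $(0,1)$-form. The computation in Lemma \ref{lem pairing} and the choice of $g$ give $\int\eta\wedge f\,dz=0$ for all $f\in S_\kappa(\chi)$. By Serre duality $\eta=\overline\partial F_1$ for a smooth section $F_1$ of $\mathcal L$. This section is holomorphic near the special points, so $F_0-F_1$ is the required form.
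\end{proof}

\section{The proof of Proposition \ref{prop kernel}}

The Fourier coefficients of index $\ell\in W$ at $\infty$ form a basis of the dual space of $M_{2-\kappa}(\overline\chi)$. Hence in (1) and (2) there is exactly one choice of the coefficients $*$ for which the criterion of Lemma \ref{lem existence}(1) holds. This proves both statements.

Fix $z\in\H$. By Lemma \ref{lem existence}(2) there is a polar harmonic Maass form $F_z(\tau)$ which has the polar parts of $\sum_{M\in\Gb}\frac1{2\pi i(z-\tau)}\big|M$, with $M$ acting on $\tau$, and has no terms of negative exponent in any $F^+_{z,\cc}$. Subtracting an element of $M_{2-\kappa}(\overline\chi)$, we may assume that the coefficients of $F^+_{z,\infty}$ of index $\ell\in W$ vanish.

If $f$ is regular at $z$, then the orbit of $z$ contributes $-f(z)$ to \eqref{eq pairing}, because the $|\Gb_z|$ singular terms give equal residues. Taking cusp forms for $f$, we find $\xi F_z=-\sum_\nu\overline{f_\nu(z)}f_\nu$. For a general $f$ which is regular at $z$, equation \eqref{eq pairing} now reads
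\begin{equation}\label{eq reproducing}
f(z)=\sum_\nu\langle f,f_\nu\rangle f_\nu(z)+\sum_\cc\CT(f_\cc F^+_{z,\cc})+2\pi i\sum_p\frac{\Res_p(fF_z)}{|\Gb_p|},
\end{equation}
where $p$ runs through the poles of $f$ modulo $\Gamma$.

For $f=H(\,\cdot\,,\tau)$ with $\tau\notin\Gamma z$ the first two sums vanish, and we get $H(z,\tau)=F_z(\tau)$. This proves the modularity in $\tau$, and shows that $H^+(z,\tau)=F^+_{z,\infty}(\tau)$. So $H^+$ is holomorphic in each variable, and hence holomorphic by Hartogs' theorem. For $f=P_m$, equation \eqref{eq reproducing} says that $P_m(z)$ is the coefficient of $e(m\tau)$ in $F^+_{z,\infty}$. The expansion is valid above all poles, and it converges locally uniformly in $(z,\tau)$ by Cauchy's estimates. This proves (3).

Finally, let $\kappa>2$. The series \eqref{eq petersson} and $\sum_{M\in\Gamma_\infty\backslash\Gamma}e(-mz)|_{\kappa,\chi}M$ converge absolutely and have the required principal parts. They are orthogonal to cusp forms, as one sees by unfolding and then integrating over hyperbolic circles around $\tau$ or over horocycles. So they equal $H(z,\tau)$ and $P_m(z)$. \qed

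\section{The proof of Theorem \ref{thm splitting}}

We have $R_n=\sum_\nu\overline{r_n(f_\nu)}f_\nu$, and $g\mapsto g^*$ is antilinear. Therefore
\[
\cH_n^+(\tau):=\cH_n(\tau)+R_n^*(\tau)=r_n(H^+(\,\cdot\,,\tau)).
\]
We first show that $\cH_n^+-\cP_n$ is holomorphic on $\H$, and then compute its Fourier expansion. For a point $p$ near an oriented arc $C$ let $\epsilon_C(p)$ be $1$, $0$, or $-1$ according as $p$ lies to the left of $C$, on $C$, or to the right of $C$.

\begin{lemma}\label{lem cauchy}
Let $C\subset\H$ be a compact oriented arc of a circle or line, and let $\psi$ be holomorphic on $\H$. If $\Gamma\tau_0$ contains no endpoint of $C$, then
\[
\int_CH^+(z,\tau)\psi(z)\,dz-\frac12\sum_{\substack{M\in\Gb\\M\tau_0\in C}}\epsilon_C(M\tau)(\psi|M)(\tau)
\]
is holomorphic near $\tau_0$. Here the integral is a principal value if necessary.
\end{lemma}

\begin{proof}
By the description of the polar parts of $H$ and a change of variables,
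\begin{equation}\label{eq residue}
2\pi i\Res_{z=p}\big(H^+(z,\tau)\psi(z)\big)=\sum_{M\in\Gb,\ M\tau=p}(\psi|M)(\tau).
\end{equation}
Deform $C$ by small detours to the right around the finitely many points of $C\cap\Gamma\tau_0$. The integral over the new path is holomorphic near $\tau_0$ by Proposition \ref{prop kernel}. By \eqref{eq residue} it exceeds the integral over $C$ by $\sum_{M\tau_0\in C}\frac12(1-\epsilon_C(M\tau))(\psi|M)(\tau)$, since a pole on $C$ contributes half of its residue. The functions $\psi|M$ are holomorphic, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem jumps}
The function $\cG:=\cH_n^+-\cP_n$ is holomorphic on $\H$.
\end{lemma}

\begin{proof}
Fix $\tau_0\in\H$ and put
\begin{equation}\label{eq jump}
J(\tau):=\frac12\sum_{M\in\Gb,\ M\tau_0\in\gamma}\epsilon_\gamma(M\tau)(\phi_n|M)(\tau).
\end{equation}
By Section \ref{sec geometry} we can use the same points $z_\ca,z_\cb$ in \eqref{eq period} for all $\tau$ near $\tau_0$. Lemma \ref{lem cauchy} then shows that $\cH_n^+-J$ is holomorphic near $\tau_0$.

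We claim that each $M$ contributes the jump $\phi_n|M$, from right to left, to \eqref{eq local} across the oriented geodesic $M^{-1}\gamma$. If this geodesic is a semicircle, the claim holds because $D_M$ lies to its left exactly when $\ca_M>\cb_M$. If $M\infty=\cb$, it is the line $u=\ca_M$, oriented upwards, and $MT=T_\cb M$. The second sum in \eqref{eq local} gives $-Z_\cb|MT$ just to its left and $-Z_\cb|M$ just to its right. By \eqref{eq difference} the difference is $\phi_n|M$. If $M\infty=\ca$, both the orientation and the sign are reversed. This proves the claim.

Hence $\cP_n-J$ extends from the complement of $\cS$ to a holomorphic function near $\tau_0$. So $\cH_n^+-\cP_n$ extends from $\H\setminus\cS$ to a holomorphic function on $\H$. The means of $J$ over small circles around $\tau_0$ tend to $0=J(\tau_0)$, so the extension agrees with $\cG$ on $\cS$ as well.
\end{proof}

Choose $Y>2$ such that all semicircles in $\cS$ have radius less than $Y-1$. For $\cc\in\{\ca,\cb\}$ let $z_\cc$ be the point where $\gamma$ meets the boundary of $B_\cc(Y)$. Let $\mathcal I(\tau)$ be the right-hand side of \eqref{eq period} for $f=H^+(\,\cdot\,,\tau)$ and these fixed points, whether or not the horoballs contain poles. All $\Gamma$-translates of the three paths lie in $\{y\leq Y\}$. Hence Proposition \ref{prop kernel}(3) gives
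\begin{equation}\label{eq above}
\mathcal I(\tau)=\sum_{m\in\cN\setminus W}r_n(P_m)e(m\tau)\qquad(v>Y).
\end{equation}
If $Y-1<v<Y$, then $\Gamma\tau$ misses $B_\ca(Y)$ and $B_\cb(Y)$, so $\mathcal I(\tau)=\cH_n^+(\tau)$.

Now take $\tau_0=u_0+iY\notin\cS$. The point $M\tau_0$ lies on the arc from $z_\cb$ to $T_\cb z_\cb$ if and only if $M\infty=\cb$ and $0<u_0-\ca_M<1$. In this case $M^{-1}$ maps the arc to the segment from $\ca_M+iY$ to $\ca_M+1+iY$, whose left side is the upper side. The same holds with $\ca$ and $\cb$ interchanged. The third sum in \eqref{eq local} is empty near $\tau_0$, so Lemma \ref{lem cauchy} shows that
\[
\mathcal I(\tau)+\tfrac12\big(\sgn(v-Y)-1\big)\cP_n(\tau)
\]
is holomorphic near $\tau_0$. This function equals $\cG$ for $v<Y$, and it equals the series \eqref{eq above} for $v>Y$. By Lemma \ref{lem jumps} and the identity theorem, $\cG$ is given by that series for all $v>Y$. In particular $\cG|T=\cG$. Since $\cG$ is holomorphic on $\H$, its Fourier series converges everywhere. Thus $\cG=\cG_n$, which proves \eqref{eq splitting}.

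The function $\cH_n$ is modular by Proposition \ref{prop kernel}(3). By \eqref{eq splitting} it is harmonic on $\H\setminus\cS$, and by Section \ref{sec lerch} it grows at most polynomially at $\infty$. The argument above used only \eqref{eq difference}, \eqref{eq residue}, and the fact that $H^+$ is holomorphic with a Fourier expansion in $\tau$ without negative exponents. These properties persist if we conjugate $\Gamma$, $H$, $\phi_n$, $Z_\ca$, and $Z_\cb$ by any $\sigma_\cc$, since $F^+_{z,\cc}$ has no negative exponents either. So $\cH_n|_{2-\kappa}\sigma_\cc$ has a splitting of the same type, and it also grows at most polynomially. \qed

\section{The proof of Theorem \ref{thm critical} and Theorem \ref{thm converse}}

Suppose first that $n$ is critical, and put $w:=\kappa-2$. Then $\phi_n$ is a real polynomial of degree at most $w$. By \eqref{eq Z}, the local part $\cP_n$ is locally a polynomial of degree at most $w+1$. In view of Theorem \ref{thm splitting}, Theorem \ref{thm critical} follows from the next proposition. It rests on the relation between the periods of $\partial^{w+1}F$ and $\xi F$ for a harmonic Maass form $F$, which goes back to Knopp \cite{Kn} (see also \cite{BGKO}). The orthogonality statement in the proof is that of \cite{BOR}.

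\begin{proposition}
For critical $n$ and $m\in\cN$ with $m>0$ we have
\[
r_n(P_m)=\frac{w!}{(4\pi m)^{w+1}}c_{\widetilde R_n}(m)+\frac{w!}{(2\pi im)^{w+1}}c_{\Theta_n}(m).
\]
\end{proposition}

\begin{proof}
For smooth functions put $[F,G]:=\sum_{j=0}^w(-1)^j\partial^{w-j}F\cdot\partial^jG$. Then
\begin{equation}\label{eq bracket}
\partial[F,G]=\partial^{w+1}F\cdot G+(-1)^wF\cdot\partial^{w+1}G.
\end{equation}
If $G$ is a polynomial of degree at most $w$, Taylor's formula gives
\begin{equation}\label{eq taylor}
[(z-t)^w,G]=w!\,G(t)\qquad(t\in\C).
\end{equation}
Moreover, $[F|_{-w}\sigma,G|_{-w}\sigma]=[F,G]\circ\sigma$ for $\sigma\in\SL_2(\R)$. Indeed, at a given point both sides depend only on the holomorphic $w$-jets of $F$ and $G$. So it suffices to take $F=(z-t)^w$ and a polynomial $G$ of degree at most $w$, and then the identity follows from \eqref{eq taylor}.

We apply Lemma \ref{lem existence}(2) with $\overline\chi$ in place of $\chi$. It gives a harmonic Maass form $F$ of weight $-w$ and character $\chi$, without poles in $\H$, whose only principal part is $e(-mz)$ at the class of $\infty$. Put $g:=\xi F\in S_\kappa(\overline\chi)$ and $\alpha_\cc:=\CT(F_\cc^+)$. Note that $\alpha_\cc=0$ if $\chi(T_\cc)\neq1$. Lemma \ref{lem pairing}, applied to $\widetilde R_n$ and to $\Theta_n$, yields
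\begin{equation}\label{eq coefficients}
c_{\widetilde R_n}(m)=\langle\widetilde R_n,g\rangle=\overline{r_n(g)},\qquad c_{\Theta_n}(m)=\lambda_\ca\alpha_\ca-\lambda_\cb\alpha_\cb.
\end{equation}

The operator $\partial^{w+1}$ annihilates non-holomorphic Eichler integrals. So by Bol's identity $\partial^{w+1}F$ is a weakly holomorphic form of weight $\kappa$ with the same principal parts as $(-2\pi im)^{w+1}e(-mz)$ at $\infty$, and it vanishes at the inequivalent cusps. For $h\in S_\kappa(\chi)$ the form $[F,\overline hy^w]\,d\overline z$ is $\Gamma$-invariant, since antiholomorphic factors can be pulled out of the bracket. By \eqref{eq bracket} its differential is $\partial^{w+1}F\cdot\overline hy^w\,dz\wedge d\overline z$. Its integrals over horocycles tend to $0$ at the cusps, because only the terms of $F_\cc^+$ with positive exponent pair with $\overline{h_\cc}$. Stokes' theorem gives $\langle\partial^{w+1}F,h\rangle=0$. By the uniqueness in Proposition \ref{prop kernel}(1),
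\begin{equation}\label{eq bol}
\partial^{w+1}F=(-2\pi im)^{w+1}P_m.
\end{equation}

We now compute the three integrals in $r_n(\partial^{w+1}F)$. We have $\partial F/\partial\overline z=-(2i)^{-w-1}\overline g\,(z-\overline z)^w$. Hence \eqref{eq bracket} and \eqref{eq taylor} give
\[
\partial^{w+1}F\cdot\phi_n\,dz=d[F,\phi_n]+\frac{w!}{(2i)^{w+1}}\overline{g\phi_n\,dz},
\]
which evaluates the integral along $\gamma$.

For the horocyclic integral at $\cc$ put $\varphi:=\phi_n|_{-w}\sigma_\cc$, $Z:=Z_\cc|_{-w}\sigma_\cc$, $z_1:=\sigma_\cc^{-1}z_\cc$, and $\omega:=\chi(T_\cc)$. Then $F_\cc^+(z+1)=\omega F_\cc^+(z)$ and $\omega Z(z+1)=Z(z)-\varphi(z)$, so
\[
[F_\cc^+,Z](z_1+1)-[F_\cc^+,Z](z_1)=-[F_\cc^+,\varphi](z_1).
\]
By Section \ref{sec lerch}, $\partial^{w+1}Z$ equals $-w!\lambda_\cc$ if $\omega=1$, and $0$ otherwise. In both cases \eqref{eq bracket} gives
\[
\int_{z_1}^{z_1+1}\partial^{w+1}F_\cc^+\cdot Z\,dz=-[F_\cc^+,\varphi](z_1)+(-1)^ww!\,\lambda_\cc\alpha_\cc.
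\]
The difference $[F,\phi_n](z_\cc)-[F_\cc^+,\varphi](z_1)=[(g_\cc)^*,\varphi](z_1)$ tends to $0$ as $z_\cc\to\cc$. Adding the three integrals and passing to the limit, we obtain
\[
r_n(\partial^{w+1}F)=\frac{w!}{(2i)^{w+1}}\overline{r_n(g)}+(-1)^ww!\,(\lambda_\cb\alpha_\cb-\lambda_\ca\alpha_\ca).
\]
Together with \eqref{eq coefficients} and \eqref{eq bol} this proves the proposition.
\end{proof}

We turn to Theorem \ref{thm converse}, so $\kappa$ and $n$ are arbitrary again. Put $n':=\kappa-2-n$, and choose a translate of $\gamma$ with finite endpoints $\alpha$ and $\beta$. No non-trivial element of $\Gb$ fixes two cusps, so at most one element interchanges $\alpha$ and $\beta$. By \eqref{eq jump}, the total jump of $\cH_n$ across this geodesic is
\[
\psi(\tau)=A_1(\tau-\alpha)^n(\tau-\beta)^{n'}+A_2(\tau-\alpha)^{n'}(\tau-\beta)^n.
\]
Here $A_1\neq0$, and $A_2=0$ unless such an element exists. In particular $\psi=0$ forces $n=n'$ and $A_2\neq0$, as claimed in the introduction. All other jumps are translates of $\psi$, so our hypothesis means that $\psi\neq0$.

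\begin{lemma}\label{lem regular}
If $\psi\neq0$ continues holomorphically to $\alpha$ and to $\beta$, then $n$ is critical.
\end{lemma}

\begin{proof}
This is clear if $A_2=0$ or $n=n'$. Otherwise write $\psi=t^nU_1(t)+t^{n'}U_2(t)$, where $t=\tau-\alpha$ and $U_1,U_2$ are holomorphic and non-zero at $t=0$. Continuation around $t=0$ gives
\[
(e(n)-1)t^nU_1+(e(n')-1)t^{n'}U_2=0.
\]
If one of the two coefficients were non-zero, then $t^{n-n'}$ would be holomorphic and non-zero at $0$, contradicting $n\neq n'$. So $n$ and $n'$ are distinct integers. The smaller one is the order of $\psi$ at $\alpha$, and hence is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
By Theorem \ref{thm critical}, (1) implies (2) and (3). If (2) holds, then $\psi$ is a polynomial, and Lemma \ref{lem regular} gives (1).

Assume (3). By Bol's identity, $Q:=\partial^{\kappa-1}\cH_n-(2\pi i)^{\kappa-1}h$ is modular of weight $\kappa$ on $\H\setminus\cS$. By \eqref{eq splitting} it differs from $\partial^{\kappa-1}\cP_n$ by a constant. Hence each branch of $Q$, that is, its restriction to a component of $\H\setminus\cS$, continues holomorphically to $\H$ and across $\R$ outside a closed discrete subset of $\R$. For the Lerch zeta functions this follows from their difference equation.

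Consider $Q|_\kappa\sigma_\beta$ for large $v$. There it jumps only across a discrete family of vertical lines $u=x$, and the jump across such a line is a combination of powers of $\tau-x$. One of these lines is $u=x_0:=\sigma_\beta^{-1}\alpha$. Let $V$ be the branch on one of the vertical strips. Since $\beta$ is finite, $V$ continues across all real points of large absolute value. By periodicity, the branch on the strip shifted by $j\in\Z$ is a multiple of $V(\tau-j)$, and so it is regular at $x_0$ if $|j|$ is large.

For large $j$, the difference of the branches belonging to $-j$ and $j$ is the sum of the jumps across the lines between them. All of these jumps, except possibly the one across $u=x_0$, are regular at $x_0$. Hence that one is regular as well. This means that $\partial^{\kappa-1}\psi$, and therefore $\psi$, continues holomorphically to $\alpha$. By symmetry the same holds at $\beta$, and Lemma \ref{lem regular} gives (1).
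\end{proof}

\section{The proof of Theorem \ref{thm periods}}

For (1) we use \eqref{eq reproducing}. The constant terms vanish because $f$ vanishes at the cusps. Each residue $\Res_p(fF_z)$ is a finite linear combination of the derivatives $\partial_\tau^jH(z,\tau)$ at $\tau=p$, with coefficients independent of $z$. We apply $r_n$ in the variable $z$, with paths in \eqref{eq period} that are admissible for all $\tau$ near the poles of $f$. These paths are compact, so we may differentiate under the integral sign. Since $\sum_\nu\langle f,f_\nu\rangle r_n(f_\nu)=\langle f,R_n\rangle$, we obtain
\begin{equation}\label{eq residue formula}
r_n(f)=\langle f,R_n\rangle+2\pi i\sum_p\frac{\Res_p(f\cH_n)}{|\Gb_p|}.
\end{equation}
Now (1) follows from Theorem \ref{thm splitting}.

For the other two parts we need some information on the coefficients of $\cP_n$.

\begin{lemma}\label{lem coefficients}
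Let $n$ be critical, and let $K$ be as in Theorem \ref{thm periods}(2). On every component of $\H\setminus\cS$, the polynomial $\cP_n$ has coefficients in $K$, and its coefficient of $\tau^{\kappa-1}$ is $c_{\Theta_n}(0)/(\kappa-1)$. Replacing $\chi$ by $\overline\chi$ conjugates all coefficients.
\end{lemma}

\begin{proof}
The finite cusps are fixed points of parabolic elements, so they lie in $K$. Hence each $\phi_n|M$ is $\chi(M)$ times a polynomial over $K\cap\R$ of degree at most $\kappa-2$. If $M\infty=\cb$ and $\phi_n|M=A(\tau-\ca_M)^n$, then $Z_\cb|M=A\,\zeta_{\chi(T)}(-n,\tau-\ca_M)$, and similarly for $\ca$. By Section \ref{sec lerch} this proves the first and the last assertion.

The product $\lambda_\cb E_\cb$ does not depend on $\sigma_\cb$, so if $M\infty=\cb$ we may take $\sigma_\cb=M$. If $\chi(T)=1$, then the coefficient of $\tau^{\kappa-1}$ in $-Z_\cb|M$ is $\chi(M)\lambda_\cb/(\kappa-1)$, and the constant term of $E_\cb$ at $\infty$ is $\chi(M)$. If $\chi(T)\neq1$, or if $\cb$ is not equivalent to $\infty$, both contributions vanish. The same argument applies to $\ca$.
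\end{proof}

In the situation of (2) we have $\sum_ja_jR_{n_j}=0$ and $\sum_ja_j\widetilde R_{n_j}=0$, since the $a_j$ are real. By Theorem \ref{thm critical} and Lemma \ref{lem coefficients},
\[
\sum_ja_j\cH_{n_j}=\cP+C,
\]
where $C$ is a constant and $\cP$ is locally a polynomial over $K$ of degree at most $\kappa-2$. If $(\kappa,\chi)=(2,1)$, then $C=0$. Otherwise there is an $M\in\Gamma$ with $1|M\neq1$. Modularity gives $C\cdot(1-1|M)=\cP|M-\cP$, and hence $C\in K$. This proves the first assertion of (2), and the second follows from \eqref{eq residue formula}.

For (3) let $\mathsf R:=\mathsf R_{-2}\circ\dots\circ\mathsf R_{2-2k}$, where $\mathsf R_l:=2i\partial_\tau+l/v$ is the Maass raising operator. It intertwines the actions of weights $2-2k$ and $0$, and it maps harmonic functions to solutions of
\begin{equation}\label{eq eigen}
v^2(\partial_u^2+\partial_v^2)U=k(k-1)U.
\end{equation}
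Put $A:=(-1)^{k-1}2^{k-2}(k-1)!$. Differentiating \eqref{eq petersson} termwise gives $\mathsf RH(z,\tau)=Af_\tau^\chi(z)$, so that $r_n(f_\tau^\chi)=A^{-1}\mathsf R\cH_n(\tau)$. By \cite[Lemma 5.2]{LS}, the function $\mathsf R\tau^l$ is real for $0\leq l\leq2k-2$, and $\Im\mathsf R\tau^{2k-1}=2^kAv^k$.

Let $U(\tau)$ be the left-hand side of (3), and insert the splittings for $\chi$ and $\overline\chi$. By Lemma \ref{lem coefficients}, the local polynomials contribute exactly $\frac{2^k}{2k-1}c_{\Theta_n}(0)v^k$ on every component. All other terms are smooth on $\H$ and tend to $0$ as $v\to\infty$. Hence $U$ extends to a smooth solution of \eqref{eq eigen} on $\H$ with
\[
U(M\tau)=\overline{\chi(M)}U(\tau),\qquad U(\tau)=\frac{2^k}{2k-1}c_{\Theta_n}(0)v^k+o(1)\quad(v\to\infty).
\]
The right-hand side of (3) has the same properties, because $E_\cc(\tau,k)=c_{E_\cc}(0)v^k+o(1)$. So the difference $U_0$ of the two sides tends to $0$ at $\infty$. The kernel \eqref{eq petersson} does not depend on the distinguished cusp, so by conjugation $U_0$ tends to $0$ at every cusp. By \eqref{eq eigen} the $\Gamma$-invariant function $|U_0|^2$ is subharmonic, and the maximum principle gives $U_0=0$. \qed

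\end{document}
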